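\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\RR}{\mathbb R}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cqfd}{\hfill$\Box$}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cof}{Cof}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Homogenization of linear transport equations.\\ A short proof of Briane's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Briane's homogenization theorem for linear transport equations with non-periodic velocities $b_\ep$. In this theorem $\sigma_\ep b_\ep$ is a cross product of $N-1$ gradients for some density $\sigma_\ep$, and the derivative of one more function along $b_\ep$ is compact. We show that the limit density and the limit flux of any bounded sequence of solutions satisfy a fixed $N\times N$ linear system. The constant solution $1$ proves that this system is invertible and gives the effective velocity. Unbounded solutions are reached by truncation. No map has to be inverted and no change of variables is made. The argument yields both the weak convergence and the strong convergence, uniformly in time, and it dispenses with several of the original assumptions.
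\end{abstract}

\section{Introduction}
This note concerns the limit as $\ep\to0$ of the solutions to
\begin{equation}\label{eque}
\begin{cases}
\partial_t u_\ep-b_\ep\cdot\nabla u_\ep=0 & \text{in }Q:=(0,T)\times\RR^N,\ N\ge2,\\
u_\ep(0,\cdot)=u_\ep^0 & \text{in }\RR^N,
\end{cases}
\end{equation}
where $u_\ep^0$ is bounded in $L^p(\RR^N)$, $1<p<\infty$, and the velocity $b_\ep(x)$ oscillates. For each fixed $\ep$ the problem will be well posed in the sense of DiPerna and Lions \cite{DiLi}.

The limit need not solve a transport equation, since memory terms can appear, as shown by Tartar \cite{Tar} and by Amirat, Hamdache, Ziani \cite{AHZ}. For periodic planar fields with an ergodic flow, a limit transport equation was obtained by Brenier \cite{Bre}, Hou, Xin \cite{HoXi}, E \cite{E} and Tassa \cite{Tas}. Briane \cite[Theorem~2.2]{Bri} gave a criterion which requires neither periodicity nor ergodicity. He considers densities $\sigma_\ep$, bounded from above and from below, and weakly converging maps $W_\ep=(w_\ep^1,\dots,w_\ep^N)\rightharpoonup W$ such that
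\[
\sigma_\ep b_\ep=\nabla w_\ep^2\times\dots\times\nabla w_\ep^N
\quad\text{and}\quad
b_\ep\cdot\nabla w_\ep^1\to\theta_0>0\ \text{ strongly}.
\]
He proves that $\sigma_\ep u_\ep$ is transported in the limit by the velocity $\xi_0/\sigma_0$, where $\xi_0$ and $\sigma_0$ are the weak limits of $\sigma_\ep b_\ep$ and $\sigma_\ep$. The later works of Briane, Herv\'e \cite{BrHe} and of Briane, Casado-D\'{\i}az \cite{BrCa} treat fields of the form $b(x/\ep)$, and we know of no other proof of the non-periodic result.

The proof in \cite{Bri} straightens the field globally. The Hadamard-Caccioppoli theorem shows that $W_\ep$ is a diffeomorphism of $\RR^N$. A second application, combined with M\"uller's theorem on Jacobians \cite{Mul}, shows that $W$ is one too. The limit is then taken in the variables $y=W_\ep(x)$ and rewritten by means of the div-curl lemma. The {\em a priori} estimate is proved separately under two alternative hypotheses.

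We stay instead in the original variables. Let $z_\ep$ be uniformly bounded solutions, and let $\rho$ and $m$ be weak limits of the density $\sigma_\ep z_\ep$ and of the flux $\sigma_\ep z_\ep b_\ep$. Testing the equation with $\ph\,(W_\ep-W)$ gives at once
\begin{equation}\label{idea}
DW^T m=\theta_0\,\rho\,e_1.
\end{equation}
For the solution $z_\ep=1$ this reads $DW^T\xi_0=\theta_0\,\sigma_0\,e_1$, and the first component says that $\det DW=\theta_0\sigma_0\neq0$. Hence $m=\rho\,\xi_0/\sigma_0$, which is the homogenized law. The theorem follows by applying this to bounded functions of $u_\ep$. Apart from textbook compactness theorems, the only result we quote is the DiPerna-Lions theorem for a single velocity field, on which \cite{Bri} also relies.

The tools are classical. The computation behind \eqref{idea} is the usual proof of the Murat-Tartar div-curl lemma \cite{Mur}, performed in space-time, and its case $z_\ep=1$ appears in \cite{Bri}. In the periodic setting our test function is the one of the two-scale method \cite{HoXi}, and the principle that all invariant densities must share the same mean velocity is used, together with a truncation, in \cite{BrHe}. Obtaining strong convergence from the weak limits of $\beta(u_\ep)$ and $\beta(u_\ep)^2$ is the stability argument of \cite{DiLi}. What we add is the observation that \eqref{idea}, compared with its own case $z_\ep=1$, replaces the whole rectification procedure.

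Section~\ref{s.res} contains the theorem and its complete proof. Section~\ref{s.exa} gives two short examples which comment on the assumptions.

\subsubsection*{Notations}
\begin{itemize}
\item $T>0$ and $p\in(1,\infty)$ are fixed, $q:=p/(p-1)$ and $N':=N/(N-1)$. The gradient and the divergence act on $x$ only, and $\delta_{ij}$ is the Kronecker symbol.
\item For $W=(w^1,\dots,w^N)$, the matrix $DW$ has columns $\nabla w^1,\dots,\nabla w^N$. The first column of its cofactor matrix is characterized by
\begin{equation}\label{cof}
\big(\Cof(DW)\,e_1\big)\cdot\eta=\det(\eta,\nabla w^2,\dots,\nabla w^N)\quad\text{for }\eta\in\RR^N.
\end{equation}
It equals $(\partial_2w^2,-\partial_1w^2)$ if $N=2$, and $\nabla w^2\times\dots\times\nabla w^N$ if $N\ge3$.
\item $\cB$ is the set of $\beta\in C^1(\RR)$ such that $\beta$ and $\beta'$ are bounded and $\beta(0)=0$.
\item We fix $\chi\in C^1_c(\RR)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $k>0$, the truncation $\tau_k(s):=s\,\chi(s/k)$ belongs to $\cB$ and satisfies $|s-\tau_k(s)|\le k^{1-p}|s|^p$.
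\end{itemize}

\section{The main result}\label{s.res}
Fix $c>1$. A pair $(\sigma,b)$ is called {\em regular} if
\begin{equation}\label{reg}
\begin{gathered}
\sigma\in W^{1,q}_\loc(\RR^N),\qquad c^{-1}\le\sigma\le c,\\
b\in L^\infty(\RR^N)^N\cap W^{1,q}_\loc(\RR^N)^N,\qquad \dv b\in L^\infty(\RR^N),\qquad \dv(\sigma b)=0.
\end{gathered}
\end{equation}
We assume that each pair $(\sigma_\ep,b_\ep)$ is regular, with no uniformity in $\ep$ other than the constant~$c$. We also assume that there are maps $W_\ep,W\in C^1(\RR^N)^N$ and a function $\theta_0$ such that
\begin{gather}
W_\ep\rightharpoonup W\quad\text{in }W^{1,N}_\loc(\RR^N)^N,\label{cWe}\\
\xi_\ep:=\sigma_\ep b_\ep=\Cof(DW_\ep)\,e_1,\label{xie}\\
\theta_\ep:=b_\ep\cdot\nabla w_\ep^1\to\theta_0\quad\text{in }L^1_\loc(\RR^N),\qquad\theta_0\neq0\ \text{ a.e.}\label{cthe}
\end{gather}
The equality $\dv(\sigma_\ep b_\ep)=0$ is not an extra assumption: it follows from \eqref{xie} (see Lemma~\ref{lem.cof}).

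\begin{Rem}\label{rem.weak}
Equations are understood in the weak sense, with test functions $\phi,\ph$ in $C^1_c([0,T)\times\RR^N)$. Thus $u$ solves $\partial_tu-b\cdot\nabla u=0$ with datum $u^0$ when
\begin{equation}\label{T}
\int_Q u\,(\partial_t\phi-b\cdot\nabla\phi-\phi\dv b)\,dx\,dt+\int_{\RR^N}u^0\,\phi(0,\cdot)\,dx=0,
\end{equation}
and $v$ solves $\partial_tv-\dv(v\,b)=0$ with datum $v^0$ when
\begin{equation}\label{C}
\int_Q v\,(\partial_t\ph-b\cdot\nabla\ph)\,dx\,dt+\int_{\RR^N}v^0\,\ph(0,\cdot)\,dx=0.
\end{equation}
We use the following form of \cite[Corollaries II.1 and II.2]{DiLi}.
\begin{itemize}
\item[(DL)] {\em Let $b\in L^\infty(\RR^N)^N\cap W^{1,q}_\loc(\RR^N)^N$ have bounded divergence, and let $u^0\in L^p(\RR^N)$. Then \eqref{T} has exactly one solution $u\in L^\infty(0,T;L^p(\RR^N))$. This solution belongs to $C^0([0,T];L^p(\RR^N))$, and for each $\beta\in\cB$ the function $\beta(u)$ is the solution with datum $\beta(u^0)$.}
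\end{itemize}
\end{Rem}

\begin{Thm}\label{thm.hom}
Let the pairs $(\sigma_\ep,b_\ep)$ be regular and satisfy \eqref{cWe}--\eqref{cthe}. Let $u_\ep^0$ be bounded in $L^p(\RR^N)$, and let $u_\ep$ solve \eqref{eque}. Then
\begin{equation}\label{lim}
\xi_\ep\rightharpoonup\xi_0:=\Cof(DW)\,e_1\in C^0(\RR^N)^N\ \text{ in }L^{N'}_\loc(\RR^N)^N,\qquad
\sigma_\ep\overset{*}{\rightharpoonup}\sigma_0\ \text{ in }L^\infty(\RR^N),
\end{equation}
where $\sigma_0=\det(DW)/\theta_0$, and the following statements hold with $b_0:=\xi_0/\sigma_0$.
\begin{itemize}
\item[$(i)$] Along a subsequence, $\sigma_\ep u_\ep^0\rightharpoonup v^0$ in $L^p(\RR^N)$ and $\sigma_\ep u_\ep\overset{*}{\rightharpoonup}v$ in $L^\infty(0,T;L^p(\RR^N))$. Any such pair of limits satisfies
\begin{equation}\label{eqv}
\partial_tv-\xi_0\cdot\nabla\Big(\frac{v}{\sigma_0}\Big)=0\ \text{ in }Q,\qquad v(0,\cdot)=v^0,
\end{equation}
in the sense that \eqref{C} holds with $b=b_0$ (the field $\xi_0$ is divergence free).
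\item[$(ii)$] Suppose also that $u_\ep^0\to u^0$ in $L^1_\loc(\RR^N)$, that $\sigma_0\in W^{1,\infty}(\RR^N)$, and that $\xi_0$ belongs to $L^\infty(\RR^N)^N\cap W^{1,q}_\loc(\RR^N)^N$. Then, for every $r\in[1,p)$, $u_\ep$ converges strongly in $C^0([0,T];L^r_\loc(\RR^N))$ to the solution $u$ to
\begin{equation}\label{equ}
\partial_tu-\frac{\xi_0}{\sigma_0}\cdot\nabla u=0\ \text{ in }Q,\qquad u(0,\cdot)=u^0.
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rem}
Theorem~\ref{thm.hom} contains \cite[Theorem~2.2]{Bri}, whose assumptions include ours. The first part of that theorem is \eqref{lim} together with $(i)$. Its second part is $(ii)$ with $p>2$ and $r=2$, because $W^{1,p/(p-2)}_\loc\subset W^{1,q}_\loc$. We do not need the following assumptions of \cite{Bri}: the uniform properness and the locally uniform convergence of $W_\ep$; the positivity of $\theta_\ep$ and its convergence in $L^q_\loc$; and the alternative between a uniform bound on $\dv b_\ep$ and $C^1$ data.
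\end{Rem}

\begin{Rem}
The strong convergence is stated in \cite{Bri} in $L^\infty(0,T;L^2_\loc(\RR^N))$, whereas the last computation of the proof in the arXiv version gives it in $L^2(0,T;L^2_\loc(\RR^N))$. Step~3 below proves the uniformity in time.
\end{Rem}

The proof uses two standard facts, which we prove afterwards for completeness. The first one concerns a single equation.

\begin{Lem}\label{lem.cons}
Let $(\sigma,b)$ be regular and let $u^0\in L^p(\RR^N)$. A function $u\in L^\infty(0,T;L^p(\RR^N))$ solves \eqref{T} if and only if $v=\sigma u$ solves \eqref{C} with $v^0=\sigma u^0$. In that case, for all $t\in[0,T]$ and $\zeta\in C^1_c(\RR^N)$,
\begin{gather}
\int_{\RR^N}\sigma\,u(t)\,\zeta\,dx=\int_{\RR^N}\sigma\,u^0\,\zeta\,dx-\int_0^t\!\!\int_{\RR^N}u\,\sigma b\cdot\nabla\zeta\,dx\,ds,\label{int}\\
\int_{\RR^N}\sigma\,|u(t)|^p\,dx=\int_{\RR^N}\sigma\,|u^0|^p\,dx.\label{Lp}
\end{gather}
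\end{Lem}

The second one is the weak continuity of minors (see, {\em e.g.}, \cite{Bal}).

\begin{Lem}\label{lem.cof}
Under \eqref{cWe}, the fields $\Cof(DW_\ep)\,e_1$ are divergence free and converge weakly in $L^{N'}_\loc(\RR^N)^N$ to $\Cof(DW)\,e_1$.
\end{Lem}

\noindent{\bf Proof of Theorem~\ref{thm.hom}.}
Lemma~\ref{lem.cof} gives $\xi_\ep\rightharpoonup\xi_0$ and $\dv\xi_0=0$. Extract a subsequence such that $\sigma_\ep\overset{*}{\rightharpoonup}\sigma_0$. Then $c^{-1}\le\sigma_0\le c$, so $b_0=\xi_0/\sigma_0$ is locally bounded.

\medskip\noindent{\em Step 1: The flux of bounded solutions.}
Let $z_\ep$ be bounded in $L^\infty(Q)$, with $\partial_t(\sigma_\ep z_\ep)=\dv(z_\ep\xi_\ep)$ in $Q$. We claim that, for every compact set $K\subset\RR^N$,
\begin{equation}\label{flux}
\sigma_\ep z_\ep\,(b_\ep-b_0)\rightharpoonup0\quad\text{in }L^{N'}((0,T)\times K)^N.
\end{equation}
By compactness we may suppose that $\sigma_\ep z_\ep\overset{*}{\rightharpoonup}\rho$ in $L^\infty(Q)$ and that $z_\ep\xi_\ep\rightharpoonup m$ in each space $L^{N'}((0,T)\times K)^N$. We must show that $m=\rho\,b_0$.

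For $\ph\in C^1_c(Q)$ and $1\le j\le N$, the test function $\ph\,(w_\ep^j-w^j)$ gives
\[
\int_Q\ph\,z_\ep\xi_\ep\cdot(\nabla w_\ep^j-\nabla w^j)\,dx\,dt
=\int_Q(w_\ep^j-w^j)\,z_\ep\,(\sigma_\ep\partial_t\ph-\xi_\ep\cdot\nabla\ph)\,dx\,dt.
\]
The right-hand side tends to $0$, because $w_\ep^j\to w^j$ in $L^N_\loc$ by Rellich's theorem, while $\xi_\ep$ is bounded in $L^{N'}_\loc$. On the left, $\xi_\ep\cdot\nabla w_\ep^j=\delta_{1j}\,\theta_\ep\sigma_\ep$ by \eqref{cof} and \eqref{xie}, and $\theta_\ep\to\theta_0$ in $L^1_\loc$. In the limit we obtain
\begin{equation}\label{sys}
m\cdot\nabla w^j=\delta_{1j}\,\theta_0\,\rho\quad\text{a.e. in }Q,\qquad 1\le j\le N.
\end{equation}
Since $\dv\xi_\ep=0$, this applies in particular to $z_\ep=1$, so that
\begin{equation}\label{sys1}
\xi_0\cdot\nabla w^j=\delta_{1j}\,\theta_0\,\sigma_0\quad\text{a.e. in }\RR^N,\qquad 1\le j\le N.
\end{equation}
By \eqref{cof}, the case $j=1$ reads $\det DW=\theta_0\sigma_0$, which is nonzero a.e. Thus $\nabla w^1,\dots,\nabla w^N$ form a basis at almost every point. By \eqref{sys} and \eqref{sys1} the vector $m-\rho\,b_0$ is orthogonal to this basis, and \eqref{flux} follows. We have also found that $\sigma_0=\det(DW)/\theta_0$, so \eqref{lim} holds for the whole sequence.

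\medskip\noindent{\em Step 2: Proof of $(i)$.}
By \eqref{Lp}, $u_\ep$ is bounded in $C^0([0,T];L^p(\RR^N))$, so limits $v$ and $v^0$ exist along a subsequence. Fix $\ph\in C^1_c([0,T)\times\RR^N)$ and set
\[
\Lambda(f,f^0):=\int_Qf\,(\partial_t\ph-b_0\cdot\nabla\ph)\,dx\,dt+\int_{\RR^N}f^0\,\ph(0,\cdot)\,dx.
\]
Fix $k>0$. By (DL) and Lemma~\ref{lem.cons}, $\sigma_\ep\tau_k(u_\ep)$ satisfies \eqref{C} with velocity $b_\ep$ and datum $\sigma_\ep\tau_k(u_\ep^0)$. Step~1 with $z_\ep=\tau_k(u_\ep)$ therefore yields
\[
\Lambda\big(\sigma_\ep\tau_k(u_\ep),\sigma_\ep\tau_k(u_\ep^0)\big)
=\int_Q\sigma_\ep\tau_k(u_\ep)\,(b_\ep-b_0)\cdot\nabla\ph\,dx\,dt\;\longrightarrow\;0.
\]
Since $|s-\tau_k(s)|\le k^{1-p}|s|^p$ and $b_0$ is locally bounded, removing $\tau_k$ changes the left-hand side by at most $Ck^{1-p}$, with $C$ independent of $\ep$ and $k$. Hence $|\Lambda(v,v^0)|\le Ck^{1-p}$. Letting $k\to\infty$ we get $\Lambda(v,v^0)=0$, which is \eqref{eqv}.

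\medskip\noindent{\em Step 3: Proof of $(ii)$.}
The pair $(\sigma_0,b_0)$ is now regular, with $\dv b_0=\xi_0\cdot\nabla(1/\sigma_0)$, and $u^0\in L^p(\RR^N)$ by Fatou's lemma. So (DL) provides the solution $u$ to \eqref{equ}.

Let $\beta\in\cB$. We apply $(i)$ to the solutions $\beta(u_\ep)$, whose data are bounded in $L^p(\RR^N)$ and satisfy $\sigma_\ep\beta(u_\ep^0)\rightharpoonup\sigma_0\beta(u^0)$. By Lemma~\ref{lem.cons} and (DL), the only solution to \eqref{eqv} in $L^\infty(0,T;L^p(\RR^N))$ with this datum is $\sigma_0\beta(u)$. Hence $\sigma_\ep\beta(u_\ep)\overset{*}{\rightharpoonup}\sigma_0\beta(u)$. For $\zeta\in C^1_c(\RR^N)$, the functions $t\mapsto\int\sigma_\ep\beta(u_\ep(t))\,\zeta\,dx$ are uniformly bounded, and they are uniformly Lipschitz by \eqref{int}, since $\xi_\ep$ is bounded in $L^1_\loc$. By Ascoli's theorem they converge uniformly on $[0,T]$ to the continuous function $t\mapsto\int\sigma_0\beta(u(t))\,\zeta\,dx$. Consequently, whenever $t_\ep\to t$ in $[0,T]$,
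\begin{equation}\label{te}
\sigma_\ep\,\beta(u_\ep(t_\ep))\overset{*}{\rightharpoonup}\sigma_0\,\beta(u(t))\quad\text{in }L^\infty(\RR^N).
\end{equation}
Put $g_\ep:=\arctan u_\ep(t_\ep)$ and $g:=\arctan u(t)$. Using \eqref{te} for $\beta=\arctan$ and for $\beta=\arctan^2$, we get on every compact set $K$
\[
\int_K\sigma_\ep(g_\ep-g)^2\,dx=\int_K\big(\sigma_\ep g_\ep^2-2\,\sigma_\ep g_\ep\,g+\sigma_\ep g^2\big)\,dx\;\longrightarrow\;0.
\]
Thus $u_\ep(t_\ep)\to u(t)$ in measure on $K$. By the $L^p$ bound the convergence holds in $L^r(K)$ for $r<p$. This is true along any subsequence and for any $t_\ep\to t$, and $u$ is continuous from $[0,T]$ into $L^r(K)$. Therefore $\sup_{t\in[0,T]}\|u_\ep(t)-u(t)\|_{L^r(K)}\to0$. \cqfd

\bigskip\noindent{\bf Proof of Lemma~\ref{lem.cons}.}
Both \eqref{T} and \eqref{C} extend to test functions multiplied by any $h\in W^{1,q}_\loc(\RR^N)$, as one sees by mollifying $h$. Since $b\cdot\nabla\sigma+\sigma\dv b=0$, the relation $\phi=\sigma\ph$ implies
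\[
\partial_t\phi-b\cdot\nabla\phi-\phi\dv b=\sigma\,(\partial_t\ph-b\cdot\nabla\ph).
\]
The equivalence follows by taking $h=\sigma$ in \eqref{T} and $h=1/\sigma$ in \eqref{C}. Test functions $\ph=\psi(t)\zeta(x)$ and the continuity of $u$ in time give \eqref{int}.

The function $s\mapsto\tau_k(|s|^p)$ belongs to $\cB$, so \eqref{int} applies to the solution $\tau_k(|u|^p)$. This solution lies between $0$ and $|u|^p\in L^\infty(0,T;L^1(\RR^N))$. With $\zeta(x)=\chi(|x|/R)$ the last term of \eqref{int} is $O(1/R)$. Letting $R\to\infty$ and then $k\to\infty$, we obtain \eqref{Lp} by dominated convergence. \cqfd

\bigskip\noindent{\bf Proof of Lemma~\ref{lem.cof}.}
For $2\le j\le N$, the form $\omega_\ep^j:=dw_\ep^j\wedge\dots\wedge dw_\ep^N$ is bounded in $L^{N'}_\loc$ by H\"older's inequality. Define $\omega^j$ in the same way from $W$. For $j<N$ we have $\omega_\ep^j=d(w_\ep^j\,\omega_\ep^{j+1})$ in the sense of distributions, and likewise for $\omega^j$: this is clear for smooth maps and extends to $C^1$ maps by mollification. Now $\omega_\ep^N\rightharpoonup\omega^N$, and $w_\ep^j\to w^j$ strongly in $L^N_\loc$. A descending induction thus gives $\omega_\ep^j\rightharpoonup\omega^j$ in $L^{N'}_\loc$ for every $j\ge2$. Up to signs, the coefficients of $\omega_\ep^2$ are the components of $\Cof(DW_\ep)\,e_1$, and $d\omega_\ep^2=0$ says that this field is divergence free. \cqfd

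\section{Examples}\label{s.exa}
The examples of \cite[Section~3]{Bri} are covered by Theorem~\ref{thm.hom}. We add one in which no rectification exists, and one which shows the role of \eqref{xie}.

\subsection{A cellular flow}
Let $N=2$, $H(x):=\sin x_1\sin x_2$ and $\Phi_\ep(x):=(x_1,x_2+\ep\sin(x_1/\ep))$. Take $\sigma_\ep=1$ and $W_\ep:=(x_1,H\circ\Phi_\ep)$, so that \eqref{xie} defines the smooth bounded field
\[
b_\ep=\big((\partial_2H)\circ\Phi_\ep,\ -(\partial_1H)\circ\Phi_\ep-\cos(x_1/\ep)\,(\partial_2H)\circ\Phi_\ep\big).
\]
Then \eqref{cWe} holds with $W=(x_1,H)$, and $\theta_\ep=(\partial_2H)\circ\Phi_\ep$ converges uniformly to $\sin x_1\cos x_2$, which is nonzero a.e. Theorem~\ref{thm.hom} applies, with $\sigma_0=1$ and $b_0=(\partial_2H,-\partial_1H)$. Here $W$ is neither injective nor proper. Moreover $b_\ep(0)=0$, so no choice of $w_\ep^1$ satisfies the positivity condition $b_\ep\cdot\nabla w_\ep^1>0$ of \cite{Bri}.

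\subsection{The divergence free case}
When $N\ge3$, one cannot simply replace \eqref{xie} by the requirement that $\sigma_\ep b_\ep$ be bounded and divergence free. This is seen on a classical shear flow, of the type studied in \cite{Tar,AHZ}. Let $N=3$, $\sigma_\ep=1$, $b_\ep=(1,\sin(x_3/\ep),0)$ and $W_\ep(x)=x$. Then $\theta_\ep=1$ and $b_\ep\rightharpoonup e_1$. For a fixed datum $u^0\in C^1_c(\RR^3)$,
\[
u_\ep(t,x)=u^0\big(x+t\,b_\ep(x)\big)\rightharpoonup\frac1{2\pi}\int_0^{2\pi}u^0(x_1+t,x_2+t\sin s,x_3)\,ds.
\]
If $u^0$ has a unique maximum point $x^*$, this limit is smaller than $u^0(x^*)$ at $x=x^*-te_1$ for every $t>0$. It therefore differs from the solution $u^0(x+te_1)$ to \eqref{equ}. What is missing is the relation \eqref{sys} for $j=2$, since $b_\ep\cdot\nabla w_\ep^2=\sin(x_3/\ep)$ is not compact.

\end{document}
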